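# Hexagons with arbitrary border tiles: an elliptic determinant formula and sharp independence of the six sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenkölbl counted the lozenge tilings of a hexagon with one fixed border tile, or equivalently one dent, on each of three alternating sides. We allow any number of dents on all six sides, with elliptic weights. The generating function is an explicit product times one determinant whose entries are products or single sums. For dents on three alternating sides, every entry is a product. We deduce elliptic and $q$-analogues of Eisenkölbl's formula. We also prove that, in a uniformly random tiling of a hexagon of size $N$, the six boundary strips of width $m$ are at total variation distance of exact order $m/N$ from being independent.

## 1. Previous results and what is new

Let $H^k_{a,b,c}$ be the lattice hexagon with sides $a,b+k,c,a+k,b,c+k$. A *dent* is a removed unit triangle with an edge on the boundary. Eisenkölbl [Ei] counted the tilings of $H^3_{a,b,c}$ with one dent on each long side. The strongest later results known to us are the following.

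* **Unweighted tilings.** Ciucu [Ci] allowed any number of dents on the three long sides. His formula is a Pfaffian whose entries involve sums. Ciucu and Fischer [CF] allowed dents on all sides. They obtain a Pfaffian with explicit entries if $k=0$ or if one short side has no dents, and a Pfaffian of Pfaffians in general. Gilmore's inverse Kasteleyn matrix [Gi] also gives determinant formulas, with sums as entries. Condon [Co] found product formulas for dents on two sides.
* **Weighted tilings.** Borodin, Gorin and Rains [BGR] introduced elliptic weights for tilings. They evaluated the generating functions of the undented hexagon and of trapezoids dented along one side, and related the model to biorthogonal functions. Betea [Be] studied a symmetric form of these weights. Lai [L1] gave a $q$-enumeration for three bowtie-shaped dents in special relative position. Lai [L2] and Fulmek [Fu] evaluated ratios of weighted generating functions for dents on two sides.
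* **Random tilings.** Near each single side, a uniform tiling converges to the GUE-corners process; see [JN], and [AG] for general domains.

We prove three results.

1. **Theorem 1** treats arbitrary dents on all six sides, for every $k$, with elliptic weights. The existence of some determinant formula is standard. What is new is the explicit evaluation of the entries and the prefactor. Even without weights, the theorem removes the sums from the formula of [Ci] and the nesting from that of [CF].
2. **Theorem 2** gives elliptic and $q$-analogues of Eisenkölbl's six-term formula, for all positions of the three tiles.
3. **Theorem 3** determines the order of the dependence between the six sides, for strips of every width.

## 2. Statements

### Regions and weights

Cut an equilateral triangle of side $n+1$ into unit triangles. Label the up-pointing ones by the triples $(x,y,z)$ of nonnegative integers with sum $n$, and the down-pointing ones by the triples with sum $n-1$. The neighbours of the down triangle $(x,y,z)$ are
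$$(x+1,y,z),\qquad (x,y+1,z),\qquad (x,y,z+1).\tag{1}$$

For integers $a,b,c,k\ge0$ put
$$n=a+b+c+k-1,\qquad A=n-a,\quad B=n-b,\quad C=n-c,$$
and assume $A\ge0$. Then $H=H^k_{a,b,c}$ consists of the triangles with $x\le A$, $y\le B$, $z\le C$. Its *long sides* $x=0$, $y=0$, $z=0$ are lined by up triangles. Its *short sides* $x=A$, $y=B$, $z=C$ are lined by down triangles.

Let $[\xi]$ be $\xi$, or $\sin\eta\xi$, or the Jacobi theta function $\theta_1(\eta\xi\mid\tau)$, scaled so that $[1]=1$. We use only that it is odd and satisfies the Weierstrass identity
$$\sum_{\text{cyclic in }\xi_1,\xi_2,\xi_3}[\xi_2+\xi_3][\xi_2-\xi_3][\xi_1+\zeta][\xi_1-\zeta]=0.\tag{2}$$
Write $[\xi]_i=[\xi][\xi+1]\cdots[\xi+i-1]$, $[i]!=[1]_i$ and ${y\brack i}=[y-i+1]_i/[i]!$.

Fix parameters $u,v,w$, and put $X=u+x$, $Y=v+y$, $Z=w+z$ and $\delta=v-w$. The lozenges joining the down triangle $(x,y,z)$ to the neighbours (1) get the respective weights
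$$[Y-Z],\qquad[Z-X],\qquad[X-Y].$$
Up to gauge, these are the elliptic weights of [BGR, Be]. Let $M(R)$ be the weighted number of tilings of a region $R$, with $M(\emptyset)=1$.

We assume that the parameters are generic: $[i]\ne0$ for integers $i\neq0$, and $[v-w+i][w-u+i][u-v+i]\ne0$ for all integers $i$. The word *cyclic* refers to the simultaneous rotation $(x,a,u)\to(y,b,v)\to(z,c,w)$, which preserves the model.

### The determinant formula

Define
$$F(y,z;j,l;u,v,w)={y\brack l}{z\brack j}[v-u-j]_{y-l}\,[w-u-l]_{z-j}\,[v-w-z]_l\,[w-v-y]_j,$$
read as $0$ if $y<l$ or $z<j$. For nonnegative $i,j,l$ with sum $n$, put
$$\begin{aligned}f_{i,j,l}(0,y,z)&=F(y,z;j,l;u,v,w),\\ f_{i,j,l}(x,0,z)&=F(z,x;l,i;v,w,u),\\ f_{i,j,l}(x,y,0)&=F(x,y;i,j;w,u,v).\end{aligned}\tag{3}$$
Abbreviate $f_l=f_{a,A-l,l}$.

Let $\beta=(A,\lambda,\mu)$ be a down triangle on the short side $x=A$, so that $\lambda+\mu=a-1$. For an up triangle with $x\le A$ and $y\le\lambda$, set
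$$E_\beta(x,y,z)=(-1)^{\lambda-y}{A-x+\lambda-y\brack A-x}\frac{[w-u+\mu+1-x]_{\lambda-y}\,[w-v+\mu+1-y]_{A-x}}{[u-v+x-\lambda]_{z-\mu}},$$
and set $E_\beta=0$ elsewhere. With $j=A-l$, define
$$\gamma_l=\frac{[\delta+l-j]\,[\lambda+1]_j\,[\mu+1]_l\,[\delta-\mu-j]_j\,[\delta+\lambda+1]_l}{[a+1]_A\,[\delta-j]_{A+1}\,[v-u-j]_{\lambda+j+1}\,[w-u-l]_{\mu+l+1}},$$
$$g_\beta=E_\beta+(-1)^A\sum_{l=0}^{c-1}\gamma_lf_l.\tag{4}$$
For $\beta$ on the other two short sides, define $g_\beta$ cyclically. Finally let
$$\Gamma=\frac{\prod_{l=0}^{c-1}[w-u-l]_a\ \prod_{j=0}^{b-1}{n-j\brack a}[v-u-j]_a[v-w-j]_{A-j}}{\prod_{l=c}^{A}{n-l\brack a}[w-v-l]_{A-l}}.$$

**Theorem 1.** *Let $\alpha_1,\dots,\alpha_{k+h}$ be distinct up triangles on the long sides of $H$, and let $\beta_1,\dots,\beta_h$ be distinct down triangles on its short sides. Let $H'$ be $H$ with these dents. Then*
$$M(H')=\pm\,\Gamma\,\det\Big(f_c(\alpha_i),\dots,f_{c+k-1}(\alpha_i),\ g_{\beta_1}(\alpha_i),\dots,g_{\beta_h}(\alpha_i)\Big)_{i=1}^{k+h}.\tag{5}$$
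*The sign does not depend on the weights. If $h=0$, every entry is a single product.*

In the unweighted limit, justified in Section 4, the ingredients become
$$f_{i,j,l}(0,y,z)=(-1)^{i+z}\binom yl\binom zj\quad\text{(and cyclically)},\qquad|\Gamma|=\frac{\prod_{j=0}^{b-1}\binom{n-j}a}{\prod_{l=c}^A\binom{n-l}a},$$
$$g_\beta=(-1)^{A-x+\lambda-y}\binom{A-x+\lambda-y}{A-x}\mathbf 1_{y\le\lambda}-\sum_{l=0}^{c-1}(-1)^{\lambda+l}\frac{(\lambda+1)_{A-l}(\mu+1)_l}{(a+1)_A}f_l.$$
Positivity of the unweighted count fixes the sign in (5) whenever $H'$ has a tiling.

### Three border tiles

Let $0\le r\le a+2$, $0\le s\le b+2$ and $0\le t\le c+2$. Put $\bar r=a+2-r$, $\bar s=b+2-s$ and $\bar t=c+2-t$. Cyclic rotation also sends $r\to s\to t$. Eisenkölbl's dents in $H^3_{a,b,c}$ are
$$\alpha_1=(0,c+\bar r,b+r),\qquad\alpha_2=(c+s,0,a+\bar s),\qquad\alpha_3=(b+\bar t,a+t,0).$$
Write $\{i\}=(1-q^i)/(1-q)$, $\{i\}_j=\{i\}\cdots\{i+j-1\}$ and $G(i)=\prod_{j=0}^i\{1\}_j$.

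**Theorem 2.** (a) *With elliptic weights,*
$$M(H^3_{a,b,c}\setminus\{\alpha_1,\alpha_2,\alpha_3\})=\pm M(H^0_{a+1,b+1,c+1})\,\frac{\det\big(f_{a,b+1,c+1}(\alpha_i),\,f_{a+1,b,c+1}(\alpha_i),\,f_{a+1,b+1,c}(\alpha_i)\big)_{i=1}^3}{\prod_{\rm cyc}{a+b+2\brack a+1}[w-u-c]_{a+1}[w-v-c]_{b+1}}.$$
*Here $M(H^0_{a+1,b+1,c+1})$ is the product given by Theorem 1 with $k=h=0$.*

(b) *Consider the plane partitions $\pi$ with $a+2$ rows, $b+2$ columns and entries at most $c+2$ that have exactly $r$ zeros in the last column, exactly $\bar s$ entries $c+2$ in the first row, and bottom-left entry $\bar t$. Their volume generating function is*
$$\sum_\pi q^{|\pi|}=q^{V}\,\Phi\;\frac{G(a)G(b)G(c)G(a+b+c+2)}{G(a+b+2)G(b+c+2)G(c+a+2)}\prod_{\rm cyc}\{r+1\}_b\{\bar r+1\}_c,$$
*where $V=\bar r(b+2)+\bar s(c+2)+\bar t(a+2)$ and*
$$\begin{aligned}\Phi={}&\{a+1\}\{b+1\}\{c+1\}\Big(q^{1-\bar r-\bar s-\bar t}\{\bar r\}\{\bar s\}\{\bar t\}+\{r\}\{s\}\{t\}\Big)\\&-q^{-1}\prod_{\rm cyc}\{r\}\{\bar r\}+\sum_{\rm cyc}q^{-\bar r}\{a+1\}\{b+1\}\{\bar r\}\{s\}\{t\}\{\bar t\}.\end{aligned}$$

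At $q=1$, part (b) is the main theorem of [Ei], term by term.

### Independence of the six sides

Take a uniformly random tiling of $H^0_{a,b,c}$. For $i=1,\dots,6$, let $\Xi_i(m)$ be the set of lozenges that cover the first $m$ rows of triangles along side $i$. In particular, $\Xi_i(1)$ records the position of the border tile on that side. Let $\mathcal D(m)$ be the total variation distance between the joint law of $(\Xi_1(m),\dots,\Xi_6(m))$ and the product of its six marginals.

**Theorem 3.** *For each $\kappa\ge1$ there are constants $\Lambda,N_0$ such that, whenever $N\ge N_0$, $N\le a,b,c\le\kappa N$ and $1\le m\le N$,*
$$\Lambda^{-1}\frac mN\le\mathcal D(m)\le\Lambda\frac mN.$$

Thus the six strips are asymptotically independent if and only if $m=o(N)$. If $a/N,b/N,c/N$ converge, each side converges after rescaling to a GUE-corners process [AG]. Theorem 3 shows that this convergence is joint and that the six limits are independent.

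## 3. Harmonic functions

For a function $f$ on the up triangles of the big triangle, define a function on the down triangles by
$$(Kf)(x,y,z)=[Y-Z]f(x+1,y,z)+[Z-X]f(x,y+1,z)+[X-Y]f(x,y,z+1).$$
Call $f$ *harmonic* if $Kf=0$. Solving for $f(x+1,y,z)$ shows that arbitrary values on the *base* $x=0$ have a unique harmonic extension. It also gives the following fact, and its analogue for $y>B$.

**(P)** If $Kf=0$ for $z>C$, and $f=0$ on the part $z>C$ of the base, then $f=0$ for $z>C$.

For integers $\lambda,\mu$ with $\lambda+\mu=a-1$, put
$$\phi(\xi)=[\xi-u-A][\xi-v-\lambda][\xi-w-\mu].$$
At every down triangle,
$$[Y-Z]\phi(X)+[Z-X]\phi(Y)+[X-Y]\phi(Z)=0.\tag{6}$$
To see this, let $\xi_1,\xi_2,\xi_3$ in (2) be $X,Y,Z$ minus $(v+\lambda+w+\mu)/2$, and let $\zeta=(v+\lambda-w-\mu)/2$. Then $\xi_2+\xi_3=u+A-X$, and (2) becomes (6).

Put
$$\langle y,p\rangle=[y-p][y+p+\delta-n],\qquad\langle y,p\rangle'=[y-p][y+p+\delta+1-a].$$
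Both symbols are antisymmetric, and nonzero at distinct integers. Let $\mathcal P$ be the span of the functions $y\mapsto\prod_{i=1}^A\langle y,p_i\rangle$. Define $\mathcal P'$ in the same way from $\langle\cdot,\cdot\rangle'$.

By (2), every $\langle y,p\rangle$ is a linear combination of $\langle y,0\rangle$ and $\langle y,1\rangle$, so $\dim\mathcal P\le A+1$. Lagrange interpolation then shows that evaluation at any $A+1$ distinct integers is an isomorphism $\mathcal P\to\mathbb C^{A+1}$. The same holds for $\mathcal P'$.

We use the functions
$$W(y,z)=[v-u-A]_y[w-u-A]_z,\qquad P_l(y)=\prod_{i=0}^{l-1}\langle y,i\rangle\prod_{i=a+l+1}^n\langle y,i\rangle\quad(0\le l\le A),$$
$$Q_\lambda(y)=[y-\lambda-A]_A[y+\lambda+1+\delta-n]_A=\prod_{i=1}^A\langle y,\lambda+i\rangle=\prod_{i=1}^A\langle y-i,\lambda\rangle'.$$
On $\{0,\dots,n\}$, the support of $P_l$ is exactly $\{l,\dots,a+l\}$. Hence the $P_l$ form a basis of $\mathcal P$, which is triangular from both ends:

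**(T)** If $Q\in\mathcal P$ vanishes at $0,\dots,l$, its expansion omits $P_0,\dots,P_l$. If it vanishes at $a+l,\dots,n$, its expansion omits $P_l,\dots,P_A$.

With $j=A-l$, the first line of (3) reads
$$f_l(0,y,z)=\frac{W(y,z)P_l(y)}{[j]!\,[l]!\,W(l,j)}.\tag{7}$$
From now on, $f_{i,j,l}$ denotes the harmonic extension of the first line of (3). Lemma 5 shows that this agrees with the other two lines.

**Lemma 4.** *The functions $f_c,\dots,f_{c+k-1}$ form a basis of the harmonic functions supported in $H$.*

*Proof.* Let $\mathcal W$ be the space of harmonic functions that vanish for $x>A$. Such a function is determined, row by row from $x=A$ downwards, by its values at $(x,0,n-x)$ for $0\le x\le A$. So $\dim\mathcal W\le A+1$.

By (6), the function
$$\prod_{i=0}^{x-1}\phi(u+i)\prod_{i=0}^{y-1}\phi(v+i)\prod_{i=0}^{z-1}\phi(w+i)$$
is harmonic. It lies in $\mathcal W$ because $\phi(u+A)=0$. We have
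$$\phi(v+i)=[v-u-A+i]\langle i,\lambda\rangle',\qquad\phi(w+i)=[w-u-A+i]\langle a-1-i,\lambda\rangle'.$$
Its value on the base is therefore
$$W(y,z)\prod_{i=0}^{y-1}\langle i,\lambda\rangle'\prod_{i=y-A}^{a-1}\langle i,\lambda\rangle'=W(y,z)\,Q_\lambda(y)\prod_{i=0}^{a-1}\langle i,\lambda\rangle'.$$

Take $\lambda=l-A-1$ with $0\le l\le A$. The last product is then nonzero. Also $Q_\lambda$ vanishes at $0,\dots,l-1$ but not at $l$, so these $Q_\lambda$ form a basis of $\mathcal P$. Thus $\mathcal W$ consists exactly of the harmonic extensions of $WQ$ with $Q\in\mathcal P$.

By (7), the functions $f_0,\dots,f_A$ form a basis of $\mathcal W$. By (P) and (T), a combination of them vanishes for $z>C$ and for $y>B$ exactly when it involves only indices $c\le l\le A-b=c+k-1$. ∎

**Lemma 5.** *The harmonic function $f_{i,j,l}$ satisfies all three lines of (3).*

*Proof.* By Lemma 4, the harmonic functions supported in $H^1_{i,j,l}$ form a one-dimensional space, with a generator satisfying the first line of (3). By cyclic symmetry, each of the other two lines is also satisfied by some generator. Again by cyclic symmetry, it suffices to show that these last two generators coincide.

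Here $a=i$ and $A=j+l$. In the row $x=A$, the equation $Kf=0$ has only two nonzero terms, and it says that $f(A,y,z)/W(y,z)$ is constant. The second line of (3) at $(A,0,i)$ and the third line at $(A,i,0)$ both give this constant the nonzero value
$${A\brack l}[u-v-i]_j[u-w-i]_l.$$
So the two generators coincide. ∎

The next lemma is a form of the known elliptic binomial theorem [Ro]. We prove it in our normalization.

**Lemma 6.** *With $\mu=a-1-\lambda$ and $j=A-l$, we have $Q_\lambda=\sum_{l=0}^AL_l(\lambda)P_l$, where*
$$L_l(\lambda)={A\brack l}\frac{[\delta+l-j]\,[\lambda+1]_j[\mu+1]_l[\delta-\mu-j]_j[\delta+\lambda+1]_l}{[a+1]_A[\delta-j]_{A+1}}.\tag{8}$$

*Proof.* The coefficient of $P_l$ is a fixed linear combination of $Q_\lambda(0),\dots,Q_\lambda(A)$. As a function of $\lambda$, it therefore lies in $\mathcal P'$. Since $Q_\lambda$ vanishes at $\lambda+1,\dots,\lambda+A$, property (T) shows that this coefficient vanishes at the $A$ integers
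$$\lambda=-j,\dots,-1\qquad\text{and}\qquad\lambda=a,\dots,a+l-1.$$
The right side of (8) is a constant multiple of the product of $\langle\lambda,i\rangle'$ over these integers $i$. It remains to compare one more value.

At $\lambda=-j-1$, property (T) shows that the coefficient is
$$\frac{Q_{-j-1}(l)}{P_l(l)}=\frac{[A]!\,[\delta-a-2j]_A}{(-1)^j[l]!\,[\delta-a-j]_l\,[a+1]_j[\delta+l-j+1]_j}=\frac{(-1)^j[A]!\,[\delta-a-2j]_j}{[l]!\,[a+1]_j[\delta+l-j+1]_j}.$$
Substituting $\lambda=-j-1$ and $\mu=a+j$ in (8) gives the same value. ∎

**Lemma 7.** *For $\beta$ on a short side, $g_\beta$ is supported in $H$, and $Kg_\beta$ is the indicator function $\mathbf 1_\beta$.*

*Proof.* We may assume $\beta=(A,\lambda,\mu)$. We first show that $KE_\beta=\mathbf 1_\beta$.

If a down triangle has $x>A$ or $y>\lambda$, then $E_\beta$ vanishes at all its neighbours. At $\beta$, the only nonzero term is $[X-Y]E_\beta(A,\lambda,\mu+1)=1$. At every other down triangle we have $z>\mu$, and cancellation in the definition of $E_\beta$ gives
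$$E_\beta(x+1,y,z):E_\beta(x,y+1,z):E_\beta(x,y,z+1)=\phi(X):\phi(Y):\phi(Z).$$
So (6) applies. This proves $KE_\beta=\mathbf 1_\beta$, and hence $Kg_\beta=\mathbf 1_\beta$.

Every term of (4) vanishes for $x>A$. Every term also vanishes for $y>a+c-1$, and $a+c-1\le B$. By (P), it remains to show that $g_\beta(0,y,z)=0$ for $y<c$. Here (P) applies because $\mu\le a-1\le C$.

For $0\le y\le\lambda$ we have
$$[w-u+\mu+1]_{\lambda-y}=\frac{[w-u-A]_z}{[w-u-A]_{A+\mu+1}},\qquad[u-v-\lambda]_{z-\mu}=(-1)^{A+\lambda-y+1}\frac{[v-u-A]_{A+\lambda+1}}{[v-u-A]_y},$$
and $[\lambda-y+1]_A[w-v+\mu+1-y]_A=Q_\lambda(y)$. Therefore
$$E_\beta(0,y,z)=\frac{(-1)^{A+1}W(y,z)Q_\lambda(y)}{[A]!\,W(A+\lambda+1,A+\mu+1)}.$$
This also holds for $\lambda<y\le\lambda+A$, where both sides vanish. In particular it holds for all $y<c$, since $c\le A+1$. By (7) and Lemma 6, the right side equals
$$(-1)^{A+1}\sum_{l=0}^A\gamma_lf_l(0,y,z).$$
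For $y<c$ the terms with $l\ge c$ vanish, so $g_\beta(0,y,z)=0$. ∎

## 4. Proof of Theorem 1

**The determinant.** Let $K_H$ be the restriction of $K$ to the triangles of $H$. It has $k$ more columns than rows. A down triangle outside $H$ has no neighbour in $H$, so $\ker K_H$ is the space in Lemma 4. Thus $K_H$ is surjective.

Form a square matrix $\mathcal G$ with the following columns:

* for each down triangle $\beta$ of $H$, one solution of $K_Hg=\mathbf 1_\beta$, chosen to be $g_\beta$ when $\beta$ is a dent;
* the kernel basis $f_c,\dots,f_{c+k-1}$.

Then $\mathcal G$ is invertible, and $\det\mathcal G$ does not depend on the chosen solutions. Since $K_H\mathcal G=(I\ \ 0)$, the rows of $\mathcal G^{-1}$ indexed by down triangles form $K_H$. By Jacobi's theorem on complementary minors, the determinant in (5) equals $\pm\det\mathcal G\cdot\det K_{H'}$.

Dents lie on the boundary, so no cycle in the dual graph of $H'$ encloses a dent. All bounded faces of this graph are therefore hexagons. Kasteleyn's theorem (see [Ke]) then gives $\det K_{H'}=\pm M(H')$. This proves (5) with the constant $1/\det\mathcal G$ in place of $\Gamma$. That constant does not depend on the dents.

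**The constant.** Fix $n$ and $a$, and call the constant $\Gamma(b,c)$, where $b+c\le A+1$. Suppose $k\ge1$. Take $h=0$ and the dents $(0,y,n-y)$ for $c\le y<c+k$. The matrix in (5) is then triangular with nonzero diagonal.

The dent $(0,c,C)$ forces the lozenges in the row $z=C$, and their total weight is $[v-w-C]_c$. Removing this row leaves $H^{k-1}_{a,b,c+1}$ with the remaining dents. Hence
$$\Gamma(b,c)\,f_c(0,c,C)=\pm[v-w-C]_c\,\Gamma(b,c+1).$$
By (3), this says
$$\Gamma(b,c+1)=\pm{n-c\brack a}[w-u-c]_a[w-v-c]_{A-c}\,\Gamma(b,c).$$
The same argument at the other end of the base gives
$$\Gamma(b+1,c)=\pm{n-b\brack a}[v-u-b]_a[v-w-b]_{A-b}\,\Gamma(b,c).$$
Finally, $H^0_{a,0,A+1}$ is a parallelogram with a single tiling, so
$$\Gamma(0,A+1)=\pm\prod_{l=0}^A[w-u-l]_a.$$
These three relations give $\Gamma(b,c)=\pm\Gamma$. None of the signs depends on the weights. ∎

**Degenerations.** Put $(\omega_1,\omega_2,\omega_3)=(v-w,w-u,u-v)$. Give the bracket $[\pm\omega_i+\text{integer}]$ the $i$-th unit vector of $\mathbb Z^3$ as its degree. Then:

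* a lozenge has degree equal to its up label minus its down label;
* $f_{i,j,l}(\alpha)$ has degree $(n-i,n-j,n-l)-\alpha$;
* each term of $g_\beta(\alpha)$ has degree $\beta-\alpha$.

So both sides of (5) are homogeneous, and the difference of their degrees does not depend on the dents. The computation of the constant shows that this difference is zero. We may therefore divide every bracket involving $\omega_i$ by $[\omega_i]$ and pass to a limit.

With $[\xi]=\xi$ and $\omega_1,\omega_2\to+\infty$, all lozenge weights tend to $1$. This gives the unweighted formulas in Section 2.

With $[\xi]=(p^\xi-p^{-\xi})/(p-p^{-1})$ and $p=q^{1/2}>1$, the same limit makes the replacement
$$[\omega_i+j]\ \longmapsto\ p^{\epsilon_ij},\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1).\tag{9}$$
Consider the flip of a unit hexagon that moves its lozenge of the first type towards larger $y$. It multiplies the weight by a factor of the form $\prod_i[\omega_i+j_i+1]/[\omega_i+j_i-1]$, which becomes $q$. Thus (9) is the volume weight.

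## 5. Proof of Theorem 2

**(a)** The three functions in the determinant are harmonic and supported in $H^3_{a,b,c}$. At the special dents $(A,0,a)$, $(b,B,0)$, $(0,c,C)$, their matrix is diagonal and invertible. So they form a basis of $\ker K_H$. The first part of Section 4 applies to any such basis, and proves (a) up to a constant independent of the dents.

The special dents force the three disjoint rows $x=A$, $y=B$ and $z=C$. Removing these rows leaves $H^0_{a+1,b+1,c+1}$. The diagonal entry for the row $z=C$, divided by the weight of that row, is
$$\frac{f_{a+1,b+1,c}(0,c,C)}{[v-w-C]_c}={a+b+2\brack a+1}[w-u-c]_{a+1}[w-v-c]_{b+1}.$$
The other two quotients are its cyclic images. This determines the constant.

**(b)** As explained in [Ei], the plane partitions in question correspond to the tilings in (a). The statistic $\bar r$ increases with the $y$-coordinate of $\alpha_1$, so adding a cube is the flip described after (9).

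Apply (9) to (a), which is homogeneous for the same reason as (5). We first work up to a signed power of $p$. The left side becomes $\sum q^{|\pi|}$. By MacMahon's theorem, $M(H^0_{a+1,b+1,c+1})$ becomes
$$\frac{G(a)G(b)G(c)G(a+b+c+2)}{G(a+b+1)G(b+c+1)G(c+a+1)}.$$
By (3), the first row of the matrix becomes
$${c+\bar r\brack c}{b+r\brack b}\left(-\frac{[r][\bar r]}{[b+1][c+1]},\ \ \frac{[\bar r]}{[c+1]}p^{e_1},\ \ \frac{[r]}{[b+1]}p^{e_1'}\right),$$
where
$$e_1=-\bar r+\epsilon_1(b-c)+\epsilon_2(a-c)+\epsilon_3,\qquad e_1'=r+\epsilon_1(b-c)+\epsilon_3(b-a)-\epsilon_2.$$
The other rows arise by rotating the parameters, the $\epsilon_i$ and the columns. We have
$$e_1+e_2+e_3=1-\bar r-\bar s-\bar t,\qquad e_1'+e_2'+e_3'=r+s+t-1,\qquad e_1+e_2'=s-\bar r,$$
together with the cyclic images of the last equation.

Remove the binomial factors and expand the determinant, using $[i]=p^{1-i}\{i\}$. The six terms add up to
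$$\frac{p^{2-a-b-c}\,\Phi}{([a+1][b+1][c+1])^2}.$$
Collecting the factorials proves (b) up to a signed power of $p$. In particular, both sides vanish if there is no admissible plane partition.

Otherwise we compare lowest terms. Every admissible $\pi$ contains the three corner blocks of dimensions
$$\bar r\times(b+2)\times1,\qquad1\times\bar s\times(c+2),\qquad(a+2)\times1\times\bar t.$$
Their union is then itself admissible, and is the unique smallest admissible plane partition. By inclusion–exclusion its volume is $V+\ell$, where:

* $\ell=1-\bar r-\bar s-\bar t$ if none of $\bar r,\bar s,\bar t$ is zero;
* $\ell=-\bar s$ if only $\bar t$ is zero, and cyclically;
* $\ell=0$ if at least two of them are zero.

In each case, inspection shows that the lowest term of $\Phi\ne0$ is $q^\ell$. So the undetermined factor is $1$. ∎

## 6. Proof of Theorem 3

Here $k=0$. Put $T=b+c$ and $J=B+C=2a+T-2$. All implied constants depend only on $\kappa$, and $N$ is large. The description of the tiling by Hahn polynomials is due to Johansson [Jo] and Gorin [Go]. Step 1 derives the form of it that we need.

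### Step 1. The joint law on two parallel lines

*Level $m$* is the lattice line $m$ rows away from the side $x=A$, for $0\le m\le T$. Put $d=a-1+m$. The unit segments on this level are labelled by the pairs $(y,z)$ with $y+z=d$, $0\le y\le B$ and $0\le z\le C$.

Let $S_m$ be the set of labels $y$ of the segments that are not interior to a lozenge. A tiling is equivalent to a family of $a$ nonintersecting paths through $S_0,\dots,S_T$, in which each step increases $y$ or $z$ by one.

The one-step transfer operator is multiplication by $e=\mathsf y+\mathsf z$ in the graded ring
$$R=\mathbb R[\mathsf y,\mathsf z]/(\mathsf y^{B+1},\mathsf z^{C+1}).$$
Make the monomials orthogonal, with
$$\|\mathsf y^y\mathsf z^z\|^2=\frac{y!\,z!}{(B-y)!\,(C-z)!}.$$
Then $R$ is the tensor product of the unitary irreducible $\mathfrak{sl}_2$-modules of dimensions $B+1$ and $C+1$, and $e$ is the raising operator. The Clebsch–Gordan decomposition gives orthonormal bases $\varphi_{i,d}$ of $R_d$, for $0\le i<\dim R_d$, such that
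$$e\,\varphi_{i,d}=\sqrt{(d+1-i)(J-d-i)}\ \varphi_{i,d+1}.\tag{10}$$

Express this basis in the normalized monomials. For a partition $\nu$, let $D_{\nu,m}(S)$ be the minor with rows $S$ and columns $\{\nu_j+a-j:1\le j\le a\}$. These minors form an orthogonal matrix. At levels $0$ and $T$, only $\nu=\emptyset$ occurs.

By the Lindström–Gessel–Viennot theorem, path families between two levels are counted by minors of powers of $e$. The Cauchy–Binet formula and (10) give $\mathbb P(S_m=S)=D_{\emptyset,m}(S)^2$. For $m<m'$ they give
$$\mathbb P(S_m=S,\,S_{m'}=S')=D_{\emptyset,m}(S)D_{\emptyset,m'}(S')\sum_\nu\sigma_\nu D_{\nu,m}(S)D_{\nu,m'}(S'),$$
where $\sigma_\nu\ge0$ and
$$\sigma_\nu^2=\prod_{\square\in\nu}\frac{(m-\chi)(T-m'-\chi)}{(m'-\chi)(T-m-\chi)}.\tag{11}$$
Here $\chi$ is the content of the box, that is, its column minus its row. The sum runs over the $\nu$ that occur at both levels, so $-a<\chi<\min(m,T-m')$. To obtain (11), note that adding a box of content $\chi$ raises the index $i=\chi+a-1$ by one. The resulting ratio of products of the coefficients in (10) telescopes.

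Suppose $m\le N/2$, so that $d\le B,C$. The span of $\varphi_{0,d},\dots,\varphi_{i,d}$ is $e^{d-i}R_i$. By the binomial theorem, its elements have normalized coordinates $\sqrt{\Omega(y)}$ times a polynomial of degree at most $i$, where
$$\Omega(y)=\frac1{y!\,z!\,(B-y)!\,(C-z)!}.$$
So $\varphi_{i,d}$ has coordinates $\pm\sqrt\Omega\,p_i$, where the $p_i$ are the orthonormal polynomials for $\Omega$. In particular,
$$\mathbb P(S_m=S)\ \propto\ \prod_{y<y'\in S}(y'-y)^2\prod_{y\in S}\Omega(y)>0.\tag{12}$$

The reflection $(y,z)\mapsto(B-y,C-z)$ of normalized monomials exchanges $e$ with its adjoint. It therefore sends $\varphi_{i,d}$ to $\pm\varphi_{i,J-d}$, and transfers these facts to level $T-m$.

On all these levels, the functions $\psi_{\nu,m}=D_{\nu,m}/D_{\emptyset,m}$ are orthonormal for the law of $S_m$. The density of $(S_m,S_{m'})$ with respect to the product of its marginals is
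$$1+\sum_{\nu\ne\emptyset}\sigma_\nu\,\psi_{\nu,m}\otimes\psi_{\nu,m'}.\tag{13}$$

### Step 2. The corners are frozen

Let $\rho=1/(48\kappa)$ and $L=\lfloor\varepsilon N\rfloor$, where $0<\varepsilon\le\rho$ is chosen below. Work on level $L$, so $d=a-1+L$. Call the $L$ points of $\{0,\dots,d\}\setminus S_L$ *holes*.

Passing to the complement in (12) shows that the holes have a law of the same form, with weight
$$\widetilde\Omega(y)=\frac{(B-y)!\,(C-z)!}{y!\,z!}.$$
For $y+1\le3\rho N$,
$$\frac{\widetilde\Omega(y+1)}{\widetilde\Omega(y)}=\frac{(y+1+b-L)(d-y)}{(y+1)(B-y)}\ge\frac{(N/2)^2}{3\rho N\cdot2\kappa N}=2.$$

Order the holes uniformly at random, and condition on all but one of them. The remaining hole has law proportional to $\widetilde\Omega(y)P(y)^2$. Here $P$ is monic of degree $L-1$, and $|P|\le(2\kappa N)^{L-1}$ on $[0,d]$.

Choose $L$ integers in $[2\rho N,3\rho N]$ with equal spacing $g=\lfloor\rho N/L\rfloor$. The $(L-1)$-st finite difference of $P$ on these points is $(L-1)!\,g^{L-1}$. So at one of them,
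$$|P|\ge(L-1)!\,(g/2)^{L-1}\ge(\rho N/22)^{L-1}.$$
Comparing each $y<L$ with this point and using a union bound gives
$$\mathbb P(\text{some hole has }y<L)\le L^2\,2^{-\rho N}(44\kappa/\rho)^{2L}.$$
Fix $\varepsilon=\varepsilon(\kappa)$ so small that this is exponentially small in $N$. The same bound holds for holes with $z<L$.

Call $S_L$ *good* if no hole has $y<L$ or $z<L$. In that case the $L$ outermost paths on each side run straight up to level $L$. So the tilings of the two $L\times L$ corner rhombi of the strip are forced.

### Step 3. The upper bound

Since $\mathcal D\le1$, we may assume $m\le L/2$. For $m'\ge L$, each factor in (11) is at most
$$\frac{m-\chi}{m'-\chi}\le\frac{L/2+a}{L+a}\le\vartheta$$
for a constant $\vartheta=\vartheta(\kappa)<1$. The series $\sum_\nu\vartheta^{|\nu|}$ over all partitions converges. Every nonempty partition has a box of content $0$. Hence, for $m'=L$,
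$$\sum_{\nu\ne\emptyset}\sigma_\nu^2\le\frac mL\sum_{\nu\ne\emptyset}\vartheta^{|\nu|-1}=O(m/N).\tag{14}$$

Let $\mathcal S_i$ be the analogue of $S_L$ for side $i$. Let $\pi_i$ be the law of $\Xi_i(m)$, and write its conditional law given $\mathcal S_i$ as $\pi_i+\Delta_i$. Given level $m$, the strip $\Xi_i(m)$ is independent of level $L$. So (13), (14) and the Cauchy–Schwarz inequality give
$$\mathbb E\Delta_i=0,\qquad\|\Delta_i\|_1\le2,\qquad\mathbb E\|\Delta_i\|_1^2=O(m/N).\tag{15}$$

Strips of width $L$ along nonadjacent sides are disjoint, and strips along adjacent sides meet in a corner rhombus. Suppose that all six $\mathcal S_i$ are good. Then all six rhombi are forced. Each strip can therefore be retiled in any way compatible with its own $\mathcal S_i$, without changing the other strips.

Consequently, given a good value of $(\mathcal S_1,\dots,\mathcal S_6)$, the conditional law of $(\Xi_i(m))_{i=1}^6$ is exactly $\bigotimes_i(\pi_i+\Delta_i)$. By Step 2, the unconditional law differs from
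$$\mathbb E\bigotimes_{i=1}^6(\pi_i+\Delta_i)$$
by an exponentially small amount in $\ell^1$.

Expand this product. The term with no $\Delta_i$ is the product of the marginals. Terms with exactly one $\Delta_i$ have mean zero. A term containing $\Delta_i$ and $\Delta_j$ with $i\ne j$ has norm at most
$$2^4\,\mathbb E\big(\|\Delta_i\|_1\|\Delta_j\|_1\big)=O(m/N),$$
by (15) and Cauchy–Schwarz. Thus $\mathcal D(m)=O(m/N)$.

### Step 4. The lower bound

The function $\mathcal D$ is nondecreasing, so we may assume that $m/N$ is below a small constant. The strips along two opposite sides determine $S_m$ and $S_{T-m}$.

Take $m'=T-m$ in (11). Each factor is now $\big((m-\chi)/(T-m-\chi)\big)^2$, so $\sigma_{(1)}=m/(T-m)$. A partition with at least two boxes has a box of content $0$ and a box of content $1$ or $-1$. Bounding the other factors by $\vartheta$ gives
$$\sum_{|\nu|\ge2}\sigma_\nu^2=O(m^4/N^4).$$
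Put $\psi=\psi_{(1),m}$. By (13) and the reflection symmetry,
$$2\mathcal D(m)\ge\frac m{T-m}\,(\mathbb E|\psi|)^2-O(m^2/N^2).\tag{16}$$
Since $\mathbb E\psi^2=1$, Hölder's inequality gives $(\mathbb E|\psi|)^2\ge1/\mathbb E\psi^4$. It remains to bound $\mathbb E\psi^4$.

The $p_i$ are the orthonormal Hahn polynomials with parameters $(-B-1,-C-1,d)$. By [KLS, §9.5] they satisfy
$$yp_i=\xi_{i+1}p_{i+1}+\zeta_ip_i+\xi_ip_{i-1},\qquad\xi_i^2=U_{i-1}V_i,\qquad\zeta_i=U_i+V_i,$$
where
$$U_i=\frac{(J+1-i)(B-i)(d-i)}{(J+1-2i)(J-2i)},\qquad V_i=\frac{i(J+1-d-i)(C+1-i)}{(J+2-2i)(J+1-2i)}.$$
For $|i-a|\le2$, every linear factor here except $d-i$ is of order $N$. Since $d=a-1+m$, we get
$$\xi_a^2\asymp mN,\qquad\xi_{a\pm1}^2=O(mN),\qquad\zeta_a-\zeta_{a-1}=O(1).$$

Let $\Sigma=\sum_{y\in S_m}y-\sum_{i<a}\zeta_i$. Choose the signs of the columns to be those of $\sqrt\Omega\,p_i$, which does not affect $|\psi|$. Applying the recurrence to each column of the minors gives
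$$\Sigma D_\emptyset=\xi_aD_{(1)},$$
$$\Sigma D_{(1)}=\xi_aD_\emptyset+(\zeta_a-\zeta_{a-1})D_{(1)}+\xi_{a+1}D_{(2)}+\xi_{a-1}D_{(1,1)}.$$
For $m=1$ the term $D_{(2)}$ is absent and $\xi_{a+1}=0$. Thus $\psi=\Sigma/\xi_a$, and orthonormality gives
$$\mathbb E\psi^4=1+\frac{(\zeta_a-\zeta_{a-1})^2+\xi_{a+1}^2+\xi_{a-1}^2}{\xi_a^2}=O(1).$$
Now (16) gives $\mathcal D(m)\ge\Lambda^{-1}m/N$ for small $m/N$. Monotonicity extends this to all $m\le N$, after enlarging $\Lambda$. ∎

## References

* [AG] A. Aggarwal, V. Gorin, *Gaussian unitary ensemble in random lozenge tilings*, arXiv:2106.07589.
* [Be] D. Betea, *Elliptically distributed lozenge tilings of a hexagon*, arXiv:1110.4176.
* [BGR] A. Borodin, V. Gorin, E. M. Rains, *$q$-Distributions on boxed plane partitions*, Selecta Math. 16 (2010), 731–789.
* [Ci] M. Ciucu, *A generalization of Kuo condensation*, arXiv:1404.5003.
* [CF] M. Ciucu, I. Fischer, *Lozenge tilings of hexagons with arbitrary dents*, arXiv:1412.3945.
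* [Co] D. Condon, *Lozenge tiling function ratios for hexagons with dents on two sides*, arXiv:2002.01988.
* [Ei] T. Eisenkölbl, *Rhombus tilings of a hexagon with three fixed border tiles*, J. Combin. Theory Ser. A 88 (1999), 368–378.
* [Fu] M. Fulmek, *The quotient of generating functions of lozenge tilings for certain regions derived from hexagons, obtained with non-intersecting lattice paths*, arXiv:2012.07168.
* [Gi] T. Gilmore, *Inverting the Kasteleyn matrix for holey hexagons*, arXiv:1701.07092.
* [Go] V. Gorin, *Nonintersecting paths and the Hahn orthogonal polynomial ensemble*, Funct. Anal. Appl. 42 (2008).
* [Jo] K. Johansson, *Non-intersecting, simple, symmetric random walks and the extended Hahn kernel*, Ann. Inst. Fourier 55 (2005).
* [JN] K. Johansson, E. Nordenstam, *Eigenvalues of GUE minors*, arXiv:math/0606760.
* [Ke] R. Kenyon, *Lectures on dimers*, arXiv:0910.3129.
* [KLS] R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
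* [L1] T. Lai, *A $q$-enumeration of lozenge tilings of a hexagon with three dents*, arXiv:1502.05780.
* [L2] T. Lai, *Ratio of tiling generating functions of semi-hexagons and quartered hexagons with dents*, arXiv:2006.10900.
* [Ro] H. Rosengren, *An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)*, Ramanujan J. 13 (2007).
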